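\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\abar}{\bar{a}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ibar}{\bar{\imath}}

\begin{document}

\title{Indiscernible extraction at the Erd\H{o}s--Rado bound from bounded splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every theory $T$ with bounded $2$-splitting satisfies $(2^\lambda)^+\to(\lambda^++1)_T$ for all $\lambda\geq 2^{|T|}$. This removes the hypothesis $\lambda^{|T|}=\lambda$ from a theorem of Watson, although that hypothesis cannot be removed from the corresponding theorem for stable theories. We then compute, for every infinite cardinal $\mu$, the exact length needed to guarantee an indiscernible subsequence of length $\mu$ in these theories. This answers a question of Hanson for this class. For $k>2$ we remove the same hypothesis for $\NIP$ theories with bounded $k$-splitting, and we weaken it for the others.
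\end{abstract}

\maketitle

\section*{Introduction}

Long sequences contain indiscernible subsequences in stable theories, by a theorem of Shelah \cite[Thm.~I.2.8]{Shelah}, and in $k$-ary theories, by the Erd\H{o}s--Rado theorem. In \cite{Hanson}, Hanson isolated a condition that covers both cases.

We work in a monster model of a complete theory $T$. Given a list of tuples $\abar=(a_0,\dots,a_{k-1})$, we write $\abar_{\neq j}$ for the list with $a_j$ deleted, and we call these shorter lists the \emph{faces} of $\abar$.

\begin{defn}[{\cite[Defs.~2.1 and 2.3]{Hanson}}]
The type $\tp(a_0;\dots;a_{k-1}/A)$ \emph{$k$-splits over} $C\subseteq A$ if there are finite tuples $b,b'$ from $A$ that have the same type over $C\abar_{\neq j}$ for every $j<k$, but not over $C\abar$. The theory $T$ has \emph{$\sigma$-bounded $k$-splitting for $\gamma$-tuples} if every such type in which the $a_j$ are $\gamma$-tuples fails to $k$-split over some $C$ with $|C|<\sigma$. It has \emph{bounded $k$-splitting} if one cardinal $\sigma$ works for all finite $\gamma$.
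\end{defn}

Bounded $1$-splitting is stability. Write $\kappa\to(\delta)_{T,\gamma,B}$ if every sequence of $\gamma$-tuples of length $\kappa$ has a $B$-indiscernible subsequence of order type $\delta$, and omit $B$ when it is empty. Throughout the paper, $\theta$ is an infinite cardinal with $\theta\geq|T|+|\gamma|$.

Hanson proved that bounded $k$-splitting gives $\mu\to(\mu)_{T,\gamma,B}$ for $k$-ineffable $\mu>\theta+|B|$ \cite[Thm.~3.1]{Hanson}, and he asked which partition relations hold in these theories \cite[Quest.~3.2]{Hanson}. The best previous answer is due to Watson.

\begin{fact}[{Watson \cite[Thm.~0.2]{Watson}}]\label{fact:Watson}
Suppose that $T$ has bounded $k$-splitting.
\begin{enumerate}
\item If $\mu>\theta+|B|$ is weakly compact, then $\mu\to(\mu)_{T,\gamma,B}$.
\item If $\lambda\geq\theta+|B|$, then $\beth_k(\lambda)^+\to(\lambda^+)_{T,\gamma,B}$.
\item If $\lambda^{|T|}=\lambda\geq|B|$ and $n$ is finite, then $\beth_{k-1}(\lambda)^+\to(\lambda^++(k-1))_{T,n,B}$.\footnote{The type count used for (3), \cite[Lem.~2.6]{Watson}, also needs $\lambda\geq 2^{2^{|T|}}$. Lemma~\ref{lem:count} below avoids this.}
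\end{enumerate}
\end{fact}

The bound in (3) is the one from the Erd\H{o}s--Rado theorem, but it comes with an arithmetic hypothesis inherited from stability theory. For $k=1$ some such hypothesis is unavoidable. Indeed, let $\lambda$ be the supremum of an increasing sequence $(\lambda_n)_{n<\omega}$, and regard $\prod_n\lambda_n$ as a subset of a model of the theory of $\omega$ refining equivalence relations. This set has more than $\lambda$ elements and no indiscernible subset of size $\lambda$. One would expect higher-arity versions of this example. Our main result says that there is none for $k=2$, and that there is no $\NIP$ version for any $k\geq2$.

\begin{thm}\label{thm:main}
Suppose that $k\geq2$ and $T$ has bounded $k$-splitting. Let $\mu>2^\theta$ be regular and let $|B|<\mu$. Then
\[
\beth_{k-2}(2^{<\mu})^+\to(\mu+(k-1))_{T,\gamma,B}
\]
holds under any one of the following assumptions:
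\begin{enumerate}[(a)]
\item $k=2$.
\item $T$ is $\NIP$.
\item $T$ has $\sigma$-bounded $k$-splitting for $\gamma$-tuples, where $\aleph_0\leq\sigma\leq\theta^+$ and $\nu^{<\sigma}<\mu$ for all $\nu<\mu$.
\end{enumerate}
\end{thm}

When $\mu=\lambda^+$, the cardinal on the left is $\beth_{k-1}(\lambda)^+$. Case (c) is a modest refinement of Fact~\ref{fact:Watson}(3), which it contains because $T$ always has $\theta^+$-bounded $k$-splitting for $\gamma$-tuples \cite[Prop.~2.7]{Hanson}. The substance of the theorem is in cases (a) and (b), which can save a full exponential. For instance, to find an indiscernible sequence of length $\beth_\omega^+$ in a countable theory with bounded $2$-splitting, Fact~\ref{fact:Watson} needs $\beth_{\omega+2}^+$ elements. Theorem~\ref{thm:main} needs only $\beth_{\omega+1}^+$.

Together with suitable examples, this determines all of the partition relations between infinite cardinals that follow from bounded $2$-splitting.

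\begin{thm}\label{thm:exact}
Fix infinite cardinals $\theta$ and $\mu$. The least $\kappa$ such that $\kappa\to(\mu)_{T,\gamma}$ holds whenever $T$ has bounded $2$-splitting and $|T|+|\gamma|\leq\theta$ is
\[
\kappa=\begin{cases}
\beth_2(\theta)^+ & \text{if }\mu\leq2^\theta,\\
\mu & \text{if }\mu>2^\theta\text{ is weakly compact},\\
(2^{<\mu})^+ & \text{if }\mu>2^\theta\text{ is regular and not weakly compact},\\
(2^{\mu})^+ & \text{if }\mu>2^\theta\text{ is singular}.
\end{cases}
\]
The answer is the same if only $\gamma=1$ is considered.
\end{thm}

The first three values are those for binary theories, while the last can be larger. For $k\geq3$ our results are incomplete: we do not know whether assumptions (a)--(c) can be dropped altogether (Question~\ref{quest:all-k}).

The proof begins along the same lines as those of Shelah and Watson, with an end-homogeneous sequence and Fodor's lemma. That argument ends by counting types, which is where cardinal arithmetic enters. We show instead that, for a carefully chosen end-homogeneous sequence, each formula contributes only \emph{finitely} many possibilities, unless $T$ has a strong form of the independence property. We then show that bounded $2$-splitting excludes this property.

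\section{Definability from bounded $k$-splitting}

Our basic tool is a higher-arity version of the definability of types in stable theories \cite[Ch.~II]{Shelah}. Say that $\psi(x_0,\dots,x_{k-1},y)$ is a \emph{face formula} if one of the tuples $x_j$ does not occur in it. When $D$ is a set of tuples, `parameters from $D$' means coordinates of members of $D$.

\begin{lem}\label{lem:def}
Suppose that $T$ has bounded $k$-splitting, and let $\varphi(x_0,\dots,x_{k-1},y)$ be a formula. There is an $N<\omega$ such that for every $\abar$ and every set $D$ of $y$-tuples, some Boolean combination $\psi(\xbar,y)$ of at most $N$ face formulas with parameters from $D$ satisfies
\[
\varphi(\abar,d)\leftrightarrow\psi(\abar,d)\qquad\text{for all }d\in D.
\]
These face formulas are instances of formulas from a finite list that depends only on $\varphi$.
\end{lem}
\begin{proof}
We may assume that all of the tuples of variables are finite. Let $\sigma$ be an infinite regular cardinal witnessing bounded $k$-splitting. Consider the following conditions on $\xbar$ and $(y_i,y'_i)_{i<\sigma}$:
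\begin{itemize}
\item[$(1)_i$] $\varphi(\xbar,y_i)\wedge\neg\varphi(\xbar,y'_i)$;
\item[$(2)_i$] for each $j<k$, $y_i$ and $y'_i$ have the same type over $\xbar_{\neq j}y_{<i}y'_{<i}$.
\end{itemize}
If $\abar$ and $(b_i,b'_i)_{i<\sigma}$ satisfied them, then $\tp(a_0;\dots;a_{k-1}/b_{<\sigma}b'_{<\sigma})$ would $k$-split over every set of size less than $\sigma$. So some finite set $\Sigma$ of the formulas expressing these conditions is inconsistent. After renumbering, $\Sigma$ involves only indices $i<n$. Let $N=|\Sigma|$.

Given $\abar$ and $D$, try to choose $b_i,b'_i\in D$ for $i=0,1,\dots$ in turn, so as to satisfy $(1)_i$ and the part of $(2)_i$ that lies in $\Sigma$. This fails at some $i<n$. The part of $(2)_i$ in $\Sigma$ asks for agreement on at most $N$ face formulas with parameters from $b_{<i}b'_{<i}$. The failure means that members of $D$ which agree on these formulas also agree on $\varphi(\abar,y)$.
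\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that $T$ has bounded $k$-splitting, and let $\chi(x_0,\dots,x_{n-1},y)$ be a formula. There is an $N<\omega$ such that for every $\abar$ and every set $D$ of $y$-tuples, $\chi(\abar,y)$ is equivalent on $D$ to a Boolean combination of at most $N$ formulas, each of which uses only parameters from $D$ and at most $k-1$ of the tuples $a_i$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n<k$ being trivial. If $n\geq k$, divide the $x_i$ into $k$ non-empty groups and apply Lemma~\ref{lem:def}. Each resulting formula has the form $\chi'(\abar',y,e)$, where $\abar'$ is a proper sublist of $\abar$, $e$ is a tuple of parameters from $D$, and $\chi'$ comes from a fixed finite list. Now apply the induction hypothesis to $\chi'$ and the set $D\times\{e\}$.
\end{proof}

Two types in the variables $x_0,\dots,x_{k-1}$ \emph{have the same faces} if their restrictions to $\xbar_{\neq j}$ agree for each $j<k$. The next lemma sharpens \cite[Lem.~2.6]{Watson}, and the use of representatives in its proof comes from there.

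\begin{lem}\label{lem:count}
Suppose that $T$ has bounded $k$-splitting, and has $\sigma$-bounded $k$-splitting for $\gamma$-tuples, where $\aleph_0\leq\sigma\leq\theta^+$. Let $Q$ be a set of complete types over $A$, in $k$ many $\gamma$-tuples of variables, all with the same faces. Then $|Q|\leq|A|^{<\sigma}+2^\theta$.
\end{lem}
\begin{proof}
Given $q\in Q$, apply Lemma~\ref{lem:def} to a realization of $q$ and to each formula $\varphi(\xbar,y)$, with $D=A^{|y|}$. The resulting map $\varphi\mapsto\psi$ and the common faces determine $q$. Hence
\[
|Q|\leq(|A|+\theta)^\theta.\tag{$\ast$}
\]
Now fix $C\subseteq A$ with $|C|<\sigma$, and let $\abar$ realize a member of $Q$. Call two finite tuples from $A$ equivalent if they have the same type over $C\abar_{\neq j}$ for every $j$. This relation depends only on the common faces, and it has at most $2^\theta$ classes. Choose $A_C\subseteq A$ of size at most $2^\theta$ containing a tuple from each class. A member of $Q$ that does not $k$-split over $C$ is determined by its restriction to $A_C$. By $(\ast)$ applied to $A_C$, there are at most $2^\theta$ such members. Summing over $C$ gives the result.
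\end{proof}

\section{End-homogeneous sequences and their traces}

A sequence $(a_i)_{i<\alpha}$ is \emph{$r$-end-homogeneous over $B$} if, for each $i<\alpha$, all increasing $r$-tuples of terms with indices at least $i$ have the same type over $Ba_{<i}$. We omit $r$ when $r=1$. Put $e_0(\mu)=\mu$ and $e_{r+1}(\mu)=(2^{<e_r(\mu)})^+$, so that the cardinal in Theorem~\ref{thm:main} is $e_{k-1}(\mu)$. The following is the usual ramification argument of Erd\H{o}s and Rado (see \cite{EHMR} and \cite[Lem.~2.3]{Watson}).

\begin{fact}\label{fact:ramify}
Let $T$ be any theory and let $\mu>\theta+|B|$ be a cardinal. Every sequence of $\gamma$-tuples of length $e_r(\mu)$ has a subsequence of order type $\mu+r$ that is $r$-end-homogeneous over $B$.
\end{fact}
\begin{proof}
Suppose first that $r=1$. Given an index $\delta$, define $i_\xi$ recursively to be the least index above all earlier $i_\zeta$ such that $a_{i_\xi}$ and $a_\delta$ have the same type over $B\cup\{a_{i_\zeta}:\zeta<\xi\}$. Stop when $i_\xi=\delta$. The indices $i_\zeta$, and so $\delta$, can be recovered recursively from the stopping stage $\xi$ and the type of $(a_{i_\zeta})_{\zeta\leq\xi}$ over $B$. Thus the process stops before stage $\mu$ for at most $2^{<\mu}$ values of $\delta$. For any other $\delta$, the sequence $(a_{i_\xi})_{\xi\leq\mu}$ is as required.

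To pass from $r$ to $r+1$, find an end-homogeneous subsequence $(b_i)_{i\leq\rho}$ with $\rho=e_r(\mu)$. Apply the induction hypothesis to $(b_i)_{i<\rho}$ over $Bb_\rho$, and append $b_\rho$ to the result. This works because the last entry of an increasing tuple can be replaced by $b_\rho$ without changing its type over $B$ and the earlier terms.
\end{proof}

For the rest of this section, assume that $T$ has bounded $k$-splitting, $\mu>2^\theta$ is regular, $|B|<\mu$, and $(a_i)_{i<\mu+(k-1)}$ is a sequence of $\gamma$-tuples that is $(k-1)$-end-homogeneous over $B$. Let $\dbar=(d_1,\dots,d_{k-1})$ list its last $k-1$ terms, and put $A_i=Ba_{<i}$ for $i\leq\mu$. We let $\varphi$ range over the formulas $\varphi(x_0,\dots,x_{k-1},y)$ with $y$ finite, of which there are at most $\theta$.

\begin{lem}\label{lem:traces}
There are $\beta<\mu$, an unbounded set $S\subseteq\mu\setminus\beta$, and sets $X_{\varphi,i}\subseteq A_\mu^{|y|}$ for $i\in S$ with the following properties.
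\begin{enumerate}
\item $X_{\varphi,i}$ is the set of solutions in $A_\mu^{|y|}$ of a formula over $A_\beta\dbar$.
\item For $c\in A_i^{|y|}$, $\varphi(a_i,\dbar,c)$ holds if and only if $c\in X_{\varphi,i}$.
\item For each $\varphi$, every value of the map $i\mapsto X_{\varphi,i}$ is taken unboundedly often, and distinct values differ on $A_\beta^{|y|}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\theta^+<\mu$, the ordinals $i<\mu$ of cofinality $\theta^+$ form a stationary set. For each such $i$ and each $\varphi$, apply Lemma~\ref{lem:def} to $(a_i,\dbar)$ and $A_i^{|y|}$ to get a formula $\psi_{\varphi,i}$. For fixed $i$, the parameters of all of these formulas lie in $A_\alpha$ for some $\alpha<i$. By Fodor's lemma, a single $\alpha$ works on a stationary set $S_0$.

Each face of $(a_i,\dbar)$ has the same type as $\dbar$ over $A_i$. Substituting $\dbar$ for the relevant face in each face formula, we see that $\psi_{\varphi,i}(a_i,\dbar,y)$ is equivalent on $A_i^{|y|}$ to a formula over $A_\alpha\dbar$. Let $X_{\varphi,i}$ be its set of solutions in $A_\mu^{|y|}$.

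There are fewer than $\mu$ formulas over $A_\alpha\dbar$. So by regularity there is a $\beta\in[\alpha,\mu)$ that lies above every bounded fiber of every map $i\mapsto X_{\varphi,i}$, and such that distinct values differ on $A_\beta^{|y|}$. Take $S=S_0\setminus\beta$.
\end{proof}

We call the sets $X_{\varphi,i}$ for $i\in S$ the \emph{$\varphi$-traces}. The second case of the next proposition is close to \cite[Lem.~2.7]{Watson}.

\begin{prop}\label{prop:few-traces}
Suppose either that there are only finitely many $\varphi$-traces for each $\varphi$, or that assumption (c) of Theorem~\ref{thm:main} holds. Then the sequence has a $B$-indiscernible subsequence of order type $\mu+(k-1)$.
\end{prop}
\begin{proof}
We first check that the family $(X_{\varphi,i})_\varphi$ takes fewer than $\mu$ values as $i$ ranges over $S$. In the first case it takes at most $2^\theta$ values. In the second case, it is determined by $\tp(a_i,\dbar/A_\beta)$, and these types all have the same faces, so Lemma~\ref{lem:count} applies. Hence there is an unbounded $S'\subseteq S$ on which each $X_{\varphi,i}$ has a constant value $X_\varphi$.

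Let $i_0<\dots<i_n$ be in $S'$. A formula about $a_{i_0},\dots,a_{i_n}$ with parameters in $A_\beta\dbar$ can be written as $\varphi(a_{i_n},\dbar,c)$, with $c$ a finite tuple from $A_\beta a_{i_0}\dots a_{i_{n-1}}$. It holds exactly when $c\in X_\varphi$, and this is a fixed condition on $a_{i_0},\dots,a_{i_{n-1}}$ over $A_\beta\dbar$. By induction on $n$, the sequence $(a_i)_{i\in S'}$ is indiscernible over $A_\beta\dbar$.

Finally, append $\dbar$ to this sequence. Any increasing tuple from the extended sequence is contained in one with at least $k-1$ entries. By $(k-1)$-end-homogeneity, the last $k-1$ entries can be replaced by late terms indexed in $S'$ without changing the type over $B$. So the extended sequence is $B$-indiscernible.
\end{proof}

\section{Hidden independence}

We now need to understand what happens when a formula has infinitely many traces. In this section $k\geq2$.

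\begin{defn}
A formula $\varphi(x_0,\dots,x_{k-1},y)$ has the \emph{hidden independence property} if for every $m<\omega$ there are lists $\abar^s=(a_0^s,\dots,a_{k-1}^s)$ for $s<m$ and tuples $c_f$ for $f\in2^m$ such that
\begin{itemize}
\item $\varphi(\abar^s,c_f)$ holds if and only if $f(s)=1$, and
\item for each $j<k$, all of the $c_f$ have the same type over $\abar^0_{\neq j}\dots\abar^{m-1}_{\neq j}$.
\end{itemize}
\end{defn}

The first condition alone is the ordinary independence property. To produce such a configuration, we will amalgamate several copies of an end-homogeneous sequence so that each remains end-homogeneous over the others. The next definition records what is needed for this.

\begin{defn}
A \emph{pattern} is a triple $(\varphi,\cbar,P)$, where $\varphi(x_0,\dots,x_{k-1},y)$ is a formula with $y$ finite, $\cbar=(c_\ell)_{\ell<r}$ is a finite list of $y$-tuples, and $P\subseteq2^r$. The \emph{row} of $\abar$ is the sequence of truth values of $\varphi(\abar,c_\ell)$ for $\ell<r$.

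A \emph{block} for this pattern consists of $\gamma$-tuples $(b_i)_{i<\omega}$ and $\dbar=(d_1,\dots,d_{k-1})$ such that each member of $P$ is the row of $(b_i,\dbar)$ for infinitely many $i$. The block is \emph{hidden over $W$} if $(b_i)_{i<\omega}$ is end-homogeneous over $W\dbar_{\neq j}$ for each $j$ with $1\leq j<k$.

The pattern is \emph{persistent in} a set $E$ if for every set $W$ of size at most $\theta$ in the monster model, $E$ contains a block that is hidden over $W$.
\end{defn}

\begin{lem}\label{lem:persistent}
Suppose that $T$ has bounded $k$-splitting, $\mu>2^\theta$ is regular, and $|B|<\mu$. Let $I$ be a sequence of $\gamma$-tuples of length $e_{k-1}(\mu)$ with no $B$-indiscernible subsequence of order type $\mu+(k-1)$, and let $E$ be the set of coordinates of its terms. Then there is a formula $\varphi$ such that for every $n<\omega$, some pattern $(\varphi,\cbar,P)$ with $|P|\geq n$ is persistent in $E$.
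\end{lem}
\begin{proof}
For each pattern with $\cbar$ from $B\cup E$ that is not persistent in $E$, fix a set $W(\varphi,\cbar,P)$ witnessing this. Let $M$ be a model containing $B$, $E$, and all of these sets. Expand $M$ by functions $F_{\varphi,r,P,\xi}$, for $r<\omega$, $P\subseteq 2^r$, and $\xi<\theta$, in such a way that
\[
W(\varphi,\cbar,P)\subseteq\{F_{\varphi,r,P,\xi}(\cbar):\xi<\theta\}
\]
whenever the left-hand side is defined. The expanded language has size at most $\theta$. So Fact~\ref{fact:ramify} gives a subsequence $(a_i)_{i<\mu+(k-1)}$ of $I$ that is $(k-1)$-end-homogeneous over $B$ in the expanded language.

Apply Lemma~\ref{lem:traces} to this subsequence in the original language, and keep the notation of that lemma. By Proposition~\ref{prop:few-traces}, some $\varphi$ has infinitely many traces. Choose $n$ of them, and choose a finite list $\cbar$ of tuples from $A_\beta$ on which any two of them differ. Let $P$ be the set of their characteristic functions on $\cbar$, so that $|P|=n$. Pick $i_0<i_1<\cdots$ in $S$ such that each of the $n$ traces is $X_{\varphi,i_p}$ for infinitely many $p<\omega$. Then $(a_{i_p})_{p<\omega}$ and $\dbar$ form a block in $E$ for $(\varphi,\cbar,P)$.

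Suppose that this pattern is not persistent in $E$. For $p<q$ and $1\leq j<k$, the $(k-1)$-tuples $(a_{i_p},\dbar_{\neq j})$ and $(a_{i_q},\dbar_{\neq j})$ have the same type over $A_{i_p}$ in the expanded language. Since $\cbar$ is from $A_{i_p}$, they have the same type over $A_{i_p}\cup W(\varphi,\cbar,P)$ in the original language. So our block is hidden over $W(\varphi,\cbar,P)$, contrary to the choice of that set.
\end{proof}

\begin{lem}\label{lem:mutual}
Suppose that $(\varphi,\cbar,P)$ is persistent in $E$. Then for every $m<\omega$ there are $m$ blocks for it, each hidden over the union of $\cbar$ and the other blocks.
\end{lem}
\begin{proof}
Fix a model $M$ of size at most $\theta$ containing $\cbar$. We choose the blocks one at a time, keeping each hidden over the union of $M$ and the others.

Let $W$ be the union of $M$ and the blocks chosen so far, so $|W|\leq\theta$. Choose $E'\equiv_M E$ with $\tp(E'/W)$ finitely satisfiable in $M$. The pattern is persistent in $E'$, so $E'$ contains a block that is hidden over $W$. This is our new block.

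The statement that an old block is hidden is a collection of equalities between types over $M$ of tuples from $W$. By finite satisfiability, tuples from $W$ with the same type over $M$ have the same type over $ME'$. So the old blocks remain hidden when the new one is added.
\end{proof}

\begin{prop}\label{prop:HIP}
Suppose that $T$ has bounded $k$-splitting, and that there are persistent patterns $(\varphi,\cbar,P)$ with $\varphi$ fixed and $|P|$ arbitrarily large. Then $\varphi$ has the hidden independence property.
\end{prop}
\begin{proof}
Fix $m\geq1$. Let $\Gamma$ be a finite set of formulas in $\xbar^0,\dots,\xbar^{m-1},y$, each of which omits all of $x_j^0,\dots,x_j^{m-1}$ for some $j<k$. By compactness, it is enough to satisfy the definition with `have the same type' weakened to agreement on $\Gamma$.

For $f\in2^m$ and $g\in2^\Gamma$, let $\chi_{f,g}(\xbar^0,\dots,\xbar^{m-1})$ say that there is a $y$ for which each $\varphi(\xbar^s,y)$ has truth value $f(s)$ and each $\delta\in\Gamma$ has truth value $g(\delta)$. We need to find one $g$ and one tuple that satisfies $\chi_{f,g}$ for every $f$.

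Apply Lemma~\ref{lem:iterate} to each $\chi_{f,g}$, with $(x_0^0,\dots,x_0^{m-1})$ in the role of $y$ and the $m(k-1)$ tuples $x_j^s$ with $j\geq1$ in the role of the $x_i$. Let $N$ be the sum of the resulting bounds. Take a persistent pattern $(\varphi,\cbar,P)$ with $|P|>2^N$. Let $(b_i^s)_{i<\omega}$ and $\dbar^s$, for $s<m$, be blocks as in Lemma~\ref{lem:mutual}. For $\ibar\in\omega^m$, write
\[
t(\ibar)=(b_{i_s}^s,\dbar^s)_{s<m}.
\]
We use the conclusion of Lemma~\ref{lem:iterate} for the set $D=\{(b^0_{i_0},\dots,b^{m-1}_{i_{m-1}}):\ibar\in\omega^m\}$. It gives a set $\Psi$ of at most $N$ formulas, regarded as functions of $\ibar$, whose truth values determine that of every $\chi_{f,g}(t(\ibar))$. Each $\psi\in\Psi$ has as parameters finitely many of the $b_i^s$ and at most $k-1$ of the $d_j^s$. Choose $i^\ast$ larger than every $i$ for which some $b_i^s$ occurs among these parameters.

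\medskip
\noindent\emph{Claim.} For $\ibar\in(\omega\setminus i^\ast)^m$, the truth value of each $\psi\in\Psi$ depends on at most one coordinate of $\ibar$.

\noindent\emph{Proof of claim.} Since $k\geq2$, there is at most one $s$ for which $\psi$ uses all of $d_1^s,\dots,d_{k-1}^s$. For any other $s$, it omits some $d_j^s$. All $b_i^s$ with $i\geq i^\ast$ have the same type over the union of $b^s_{<i^\ast}$, $\dbar^s_{\neq j}$, and the other blocks. So changing $i_s$ does not affect $\psi$.\hfill$\qed_{\text{claim}}$

\medskip
For each $\rho\in P$, choose $\ibar^\rho\in(\omega\setminus i^\ast)^m$ such that all $m$ entries of $t(\ibar^\rho)$ have row $\rho$. Since $|P|>2^N$, there are distinct $\rho_0,\rho_1\in P$ such that $\ibar^{\rho_0}$ and $\ibar^{\rho_1}$ agree on $\Psi$. We may assume that $\rho_0(\ell)=0$ and $\rho_1(\ell)=1$ for some $\ell$.

For $f\in2^m$, let $\ibar^f$ be the tuple whose $s$th coordinate is that of $\ibar^{\rho_{f(s)}}$. By the claim, all of the $\ibar^f$ agree on $\Psi$. Therefore
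\[
\text{all of the tuples }t(\ibar^f)\text{ satisfy the same formulas }\chi_{f',g'}.\tag{$\dagger$}
\]

The truth value of a formula $\delta\in\Gamma$ at $(t(\ibar^f),c_\ell)$ does not depend on $f$. This is clear if $\delta$ omits the variables $x_0^s$. If it omits the variables $x_j^s$ for some $j\geq1$, then we can change the coordinates of $\ibar^f$ one at a time, because each block is hidden over $\cbar$ and the other blocks. Let $g(\delta)$ be this truth value.

Now $c_\ell$ witnesses $\chi_{f,g}(t(\ibar^f))$ for each $f$. By $(\dagger)$, the single tuple $t(\ibar^{\rho_0})$ satisfies $\chi_{f,g}$ for every $f$, as required.
\end{proof}

\section{Indiscernible extraction at the Erd\H{o}s--Rado bound}

Theories with bounded $2$-splitting can have the independence property, as the random graph shows. What they cannot do is hide it. The claim in the following proof is a weak form of indiscernible triviality, as studied in \cite{BL,CW}.

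\begin{prop}\label{prop:no-HIP}
If $T$ has bounded $2$-splitting, then no formula $\varphi(x_0,x_1,y)$ has the hidden independence property.
\end{prop}
\begin{proof}
Suppose that $\varphi$ has it. By compactness and Ramsey's theorem, there is an indiscernible sequence $(a_t,b_t,c_t)_{t\in\Qb}$ such that
\begin{itemize}
\item $\varphi(a_s,b_s,c_t)$ holds if and only if $s<t$, and
\item all $c_t$ have the same type over $(a_s)_{s\in\Qb}$, and all have the same type over $(b_s)_{s\in\Qb}$.
\end{itemize}
The sequence $(a_s)_{s\in\Qb}$ is indiscernible over each individual $c_t$. Indeed, when comparing two increasing tuples from it, we can replace $t$ by an index above both.

\medskip
\noindent\emph{Claim.} For each finite $F\subseteq\Qb$, all $a_s$ with $s\notin F$ have the same type over $c_F=(c_t)_{t\in F}$. The same is true of the $b_s$.

\noindent\emph{Proof of claim.} Fix a formula $\chi(c_F,x)$. Apply Lemma~\ref{lem:iterate} with $k=2$ and $D=\{a_s:s\notin F\}$. We get a finite $G\subseteq\Qb\setminus F$ such that $\chi(c_F,x)$ is equivalent on $D$ to a Boolean combination of formulas, each with parameters from $a_G$ and at most one $c_t$. So for $s\notin F\cup G$, the truth value of $\chi(c_F,a_s)$ depends only on the position of $s$ relative to $G$. Since $G$ is disjoint from $F$, this value is the same just below and just above each point of $F$. By indiscernibility, it is also constant on each of the intervals into which $F$ divides $\Qb$. Hence it is constant on $\Qb\setminus F$. The argument for the $b_s$ is identical.\hfill$\qed_{\text{claim}}$

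\medskip
Now apply Lemma~\ref{lem:def} to $\varphi(a_0,b_0,y)$ and $D=\{c_t:t\neq0\}$. There is a finite $G\subseteq\Qb\setminus\{0\}$ such that members of $D$ which have the same type over $c_Ga_0$ and the same type over $c_Gb_0$ agree on $\varphi(a_0,b_0,y)$.

Choose $t<0<t'$ with $[t,t']\cap G=\varnothing$. Put $F=G\cup\{t,t'\}$, and let $s>\max F$. By indiscernibility, $c_t\equiv_{c_Ga_s}c_{t'}$, and by the claim, $a_0\equiv_{c_F}a_s$. Thus $c_t\equiv_{c_Ga_0}c_{t'}$. In the same way, $c_t\equiv_{c_Gb_0}c_{t'}$. But $\varphi(a_0,b_0,c_{t'})$ holds and $\varphi(a_0,b_0,c_t)$ fails, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (c) follows from Fact~\ref{fact:ramify} and Proposition~\ref{prop:few-traces}. For the other cases, suppose that the partition relation fails. By Lemma~\ref{lem:persistent} and Proposition~\ref{prop:HIP}, some formula $\varphi(x_0,\dots,x_{k-1},y)$ has the hidden independence property. So $T$ is not $\NIP$, and $k\neq2$ by Proposition~\ref{prop:no-HIP}.
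\end{proof}

\section{Two families of examples}

Our first examples come from the classical negative partition relations and the stepping-up argument (see \cite{EHMR}). We recall the short proof of the form that we need. For sequences $\eta$ and $\eta'$ of the same length, let $\Delta(\eta,\eta')$ be the first coordinate at which they differ, with $\Delta(\eta,\eta)=\infty$. We use Sierpi\'nski's observation that, for infinite $\nu$, the lexicographic order on ${}^\nu2$ has no strictly monotone sequence of length $\nu^+$. The same holds for ${}^\alpha2$ whenever $|\alpha|\leq\nu$.

\begin{fact}\label{fact:negative}
Let $k\geq2$.
\begin{enumerate}
\item There is a coloring of $[\beth_k(\theta)]^k$ with $2^\theta$ colors that has no infinite homogeneous set.
\item If $\mu$ is uncountable, regular, and not weakly compact, then there is a coloring of $[\beth_{k-2}(2^{<\mu})]^k$ with finitely many colors that has no homogeneous set of size $\mu$.
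\end{enumerate}
\end{fact}
\begin{proof}
First let $k=2$. For (1), color pairs of binary sequences of length $2^\theta$ by $\Delta$. For (2), well-order ${}^{<\mu}2$ and fix a coloring witnessing $\mu\not\to(\mu)^2_2$. Color two sequences of different lengths by applying it to their lengths. Color two sequences of the same length with one of two new colors, according to whether the well-order agrees with the lexicographic order on them.

Now suppose that $c$ is a coloring of $[\kappa]^k$ with no homogeneous set of infinite size $\nu$. Well-order ${}^\kappa2$, and color an increasing tuple $(\eta_0,\dots,\eta_k)$ by the following data: the lexicographic order of $\eta_0$ and $\eta_1$; the order of $\Delta(\eta_0,\eta_1)$ and $\Delta(\eta_1,\eta_2)$; and the $c$-color of $\{\Delta(\eta_i,\eta_{i+1}):i<k\}$, when this set has $k$ elements.

A homogeneous sequence $(\eta_\xi)_{\xi<\nu}$ would be lexicographically monotone. So for $\xi<\zeta<\zeta'$, the ordinals $\Delta(\eta_\xi,\eta_\zeta)$ and $\Delta(\eta_\zeta,\eta_{\zeta'})$ are distinct, and by well-foundedness the first is always smaller. It follows that $\Delta(\eta_\xi,\eta_\zeta)$ depends only on $\xi$ and increases with $\xi$. These ordinals form a $c$-homogeneous set of size $\nu$, a contradiction. Both statements now follow by induction on $k$.
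\end{proof}

\begin{prop}\label{prop:hypergraphs}
For each $k\geq2$ there is a theory $T$ of size $\theta$, with $\aleph_0$-bounded $k$-splitting for tuples of every length, such that $\beth_k(\theta)\not\to(\omega)_{T,1}$, and $\beth_{k-2}(2^{<\mu})\not\to(\mu)_{T,1}$ for every uncountable regular $\mu$ that is not weakly compact.
\end{prop}
\begin{proof}
Let $T$ be the theory of $\theta$ independent random $k$-uniform hypergraphs on one vertex set. By quantifier elimination $T$ is $k$-ary, so no type $k$-splits over $\varnothing$. Any coloring of $k$-element sets by subsets of $\theta$ can be realized in a model of $T$, and an indiscernible subsequence is homogeneous. Apply Fact~\ref{fact:negative}.
\end{proof}

So in cases (a) and (c), the cardinal in Theorem~\ref{thm:main} cannot be lowered unless $\mu$ is weakly compact.

At singular cardinals, binary theories no longer tell the whole story. If $\mu$ is a singular strong limit with $\cf(\mu)>2^\theta$, then Fact~\ref{fact:ramify} and the pigeonhole principle give $\mu^+\to(\mu)_{T,\gamma}$ for binary $T$. We will see that this fails under bounded $2$-splitting. As in the much more elaborate construction of Kaplan and Shelah \cite{KS}, the obstruction comes from trees.

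A \emph{finite $C$-set} (see \cite{AN}) is the set of leaves of a finite rooted tree, with $C(x;y,z)$ holding when the meet of $y$ and $z$ is strictly farther from the root than the meet of $x$ and $y$. These structures have strong amalgamation, since two new leaves can be attached to a tree simultaneously and kept distinct. Hence the finite $C$-sets with an arbitrary linear order form a Fra\"\i ss\'e class. Let $T_C$ be the theory of its limit, which is countable and has quantifier elimination.

\begin{prop}\label{prop:trees}
$T_C$ has bounded $2$-splitting, and $2^\mu\not\to(\mu)_{T_C,1}$ for every singular cardinal $\mu$.
\end{prop}
\begin{proof}
Fix finite tuples $a_0,a_1$ and a set $A$. By quantifier elimination, $2$-splitting can only be caused by an instance of $C$ involving a coordinate $u$ of $a_0$, a coordinate $v\neq u$ of $a_1$, and an element $b$ of $A$. Such instances are determined by whether $b$ belongs to the sets
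\[
U=\{b:C(v;u,b)\},\qquad V=\{b:C(u;v,b)\},\qquad Z=\{b:\neg C(b;u,v)\}.
\]
If $d\in U$, then $U=\{b:C(v;d,b)\}$, and similarly for $V$. If $d\in Z$, then the meet of $u$ and $v$ is also the meet of $d$ with one of them. So $Z$ is $\{b:\neg C(b;u,d)\}$ or $\{b:\neg C(b;v,d)\}$. Thus each of the three sets is definable from any one of its elements together with just one of $u$ and $v$. Choose an element of $A$ in each such set that meets $A$. Then $\tp(a_0;a_1/A)$ does not $2$-split over the resulting finite set.

Now write $\mu=\sum_{\xi<\cf(\mu)}\mu_\xi$ with each $\mu_\xi<\mu$ infinite, and let $X=\prod_{\xi<\cf(\mu)}{}^{\mu_\xi}2$. Then $|X|=2^\mu$. Order each factor lexicographically, and then order $X$ lexicographically. Regard members of $X$ as sequences of length $\cf(\mu)$, and let $C(x;y,z)$ mean $\Delta(y,z)>\Delta(x,y)$. Every finite substructure of $X$ is an ordered $C$-set, so $X$ embeds in a model of $T_C$.

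Suppose that $(\eta_i)_{i<\mu}$ is an indiscernible sequence of distinct members of $X$. It is monotone, and $\Delta(\eta_i,\eta_j)$ and $\Delta(\eta_j,\eta_\ell)$ compare in the same way for all $i<j<\ell$. If the first is larger, we get an infinite decreasing sequence of ordinals. If it is smaller, we get an increasing sequence of length $\mu$ in $\cf(\mu)$. If they are equal, then $\Delta$ takes a constant value $\xi$ on the sequence, and $(\eta_i(\xi))_{i<\mu}$ is strictly monotone in ${}^{\mu_\xi}2$. All three are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The weakly compact case is Fact~\ref{fact:Watson}(1), the lower bound being trivial. In the other three cases, the upper bound is Theorem~\ref{thm:main}(a), applied to the regular cardinals $(2^\theta)^+$, $\mu$, and $\mu^+$ respectively. The first two lower bounds come from Proposition~\ref{prop:hypergraphs}, and the last comes from Proposition~\ref{prop:trees}. All of them are witnessed with $\gamma=1$.
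\end{proof}

\section{The remaining cases}

The only step in the proof of Theorem~\ref{thm:main}(a) that uses $k=2$ is Proposition~\ref{prop:no-HIP}. For larger $k$, Lemma~\ref{lem:iterate} reduces a formula over $c_F$ to formulas involving $k-1$ of the tuples $c_t$, whereas the hidden independence property controls these tuples only one at a time. So we have to leave the following open.

\begin{quest}\label{quest:all-k}
Suppose that $k\geq3$ and $T$ has bounded $k$-splitting. Does $\beth_{k-1}(\lambda)^+\to(\lambda^+)_{T,\gamma}$ hold for every $\lambda\geq2^\theta$?
\end{quest}

By our results, a counterexample would need both $\lambda^\theta>\lambda$ and a formula with the hidden independence property.

\end{document}
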